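\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,latexsym}
\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cA}{{\cal A}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{The Conley conjecture for Lagrangian systems\\ and the density of mean actions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lu \cite{Lu,LuC} proved that a time-periodic convex Lagrangian of quadratic growth on a closed manifold has infinitely many contractible periodic solutions, and infinitely many even ones if it is reversible. We locate such solutions by their mean action, with no finiteness or nondegeneracy assumption. For every Lagrangian in Lu's class we bound the gaps in the set of mean actions. If the Lagrangian is asymptotically autonomous, as the electromagnetic ones are, the mean actions are dense in an explicit interval. This interval is optimal, and it is a half-line unless the manifold is aspherical. For reversible Lagrangians, including Tonelli ones with complete flow, the mean actions of the even $2^i$-periodic solutions are $O(2^{-i})$-dense in an explicit interval. This gives linear growth in each action window, and the rate is optimal. The proofs use no splitting lemma.
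\end{abstract}

\section{Main results}\label{sec:1}

Let $M$ be a closed connected Riemannian manifold of dimension $n\ge1$, and let $L\in C^2(\R\times TM,\R)$. We study periodic solutions of
\begin{equation}\label{e:EL}
\frac{d}{dt}\,\partial_vL(t,\gamma,\dot\gamma)=\partial_qL(t,\gamma,\dot\gamma).
\end{equation}
The conditions of \cite{Lu} are as follows. The second and third are read in a finite atlas, with constants $0<c_1<c_2$.
\begin{description}
\item[(L1)] $L(t+1,q,v)=L(t,q,v)$.
\item[(L2)] $\partial_v^2L\ge c_1I$.
\item[(L3)] $|\partial^2_vL|\le c_2$, $\ |\partial_q\partial_vL|\le c_2(1+|v|)$, $\ |\partial_q^2L|\le c_2(1+|v|^2)$.
\item[(L4)] $L(-t,q,-v)=L(t,q,v)$.
\end{description}
In one theorem (L2)--(L3) may be replaced by
\begin{description}
\item[(T)] $\partial_v^2L$ is positive definite, $L$ is superlinear in $v$, and all solutions of (\ref{e:EL}) exist for all time.
\end{description}

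Under (L1)--(L3) there are infinitely many contractible solutions of integer period, and under (L1)--(L4) infinitely many \emph{even} ones, that is, with $\gamma(-t)=\gamma(t)$. These are Corollary 1.2 and Theorem 1.4 of \cite{Lu}, whose proofs were completed in \cite{LuC}. They were extended to the class (T) in \cite{Ma} and \cite{ZZ}. These results do not say which actions occur, and they give no information on periods when there are infinitely many $1$-periodic solutions. Further earlier work is discussed in Section~\ref{sec:7}.

For $k\in\N$ let $\Lambda_k$ be the space of contractible loops in $W^{1,2}(\R/k\Z,M)$, and put
$$
\cL_k(\gamma)=\int_0^kL(t,\gamma,\dot\gamma)\,dt .
$$
The \emph{mean action} of $\gamma$ is $\cL_k(\gamma)/k$. Let $\Sigma_k$ be the set of mean actions of solutions in $\Lambda_k$, and let $\Sigma=\bigcup_k\Sigma_k$. The \emph{minimal period} of a solution is its least positive integer period. Define
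$$
c_-=\inf_{k\in\N}\ \inf_{\gamma\in\Lambda_k}\frac{\cL_k(\gamma)}{k},\qquad
c_+=\sup_{q\in M}\ \inf\{\cL_1(\gamma)\,|\,\gamma\in\Lambda_1,\ \gamma(0)=q\}.
$$
Under (T) the infima are taken over piecewise $C^1$ loops; under (L2)--(L3) this makes no difference. Clearly $c_-\le c_+<\infty$ and $\Sigma\subset[c_-,\infty)$. Set
$$
\bar c=c_+\ \hbox{ if $M$ is aspherical},\qquad \bar c=+\infty\ \hbox{ otherwise}.
$$
We call $L$ \emph{rigid} if $c_-=c_+$. The inner infimum in $c_+$ is attained, so in this case \emph{every} point of $M$ is the initial point of a $1$-periodic solution that minimizes $\cL_1$ on $\Lambda_1$. The geodesic flow of a flat torus is rigid, and its only contractible periodic solutions are constants.

Finally, the number
$$
\kappa=\limsup_{|v|\to\infty}\ \max_{s,t\in\R}\frac{L(s,q,v)}{L(t,q,v)}
$$
measures the time dependence at infinity. Under (L1)--(L3) it lies in $[1,\infty)$. It equals $1$ for all autonomous Lagrangians and for all electromagnetic Lagrangians
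$$
L=\tfrac12|v|^2+\langle A(t,q),v\rangle-V(t,q),
$$
which are the duals of the physical Hamiltonians (1.2) of \cite{Lu}.

\begin{theorem}\label{th:1.1}
Let $L$ satisfy (L1)--(L3), and let
$$
c_-<a<\bar c,\qquad b-c_->\kappa\,(a-c_-).
$$
Put ${\cal P}=\{k\in\N\,|\,\Sigma_k\cap[a,b]\ne\emptyset\}$. Then either ${\cal P}$ contains all sufficiently large primes, or there is $\eta>0$ such that ${\cal P}$ contains all integers of $[N,(1+\eta)N]$ for infinitely many $N\in\N$.
\end{theorem}

\begin{corollary}\label{cor:1.2}
Let $L$ satisfy (L1)--(L3) with $\kappa=1$.
\begin{description}
\item[(i)] The closure of $\Sigma$ contains $(c_-,\bar c)$. If $M$ is not aspherical, it equals $[c_-,\infty)$.
\item[(ii)] Let $L$ be $C^\infty$ and let $I\subset(c_-,\bar c)$ be a nonempty open interval. The primes that are minimal periods of contractible solutions with mean action in $I$ have positive upper density among all primes.
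\end{description}
In particular, for smooth $L$ the minimal periods of contractible solutions are unbounded, unless $M$ is aspherical and $L$ is rigid.
\end{corollary}

For reversible systems we need no condition on $\kappa$, and we obtain a rate.

\begin{theorem}\label{th:1.3}
Let $L$ satisfy (L1), (L4), and either (L2)--(L3) or (T). There is $C>0$ with the following property. If $k=2^im$ with $m$ odd and $0<s<2^i(c_+-c_-)$, then (\ref{e:EL}) has an even $k$-periodic solution $\gamma$ with
$$
kc_-+s\le\cL_k(\gamma)\le kc_-+s+C .
$$
\end{theorem}

\begin{corollary}\label{cor:1.4}
Under the assumptions of Theorem~\ref{th:1.3}, let $I\subset(c_-,c_+)$ be a nonempty open interval. For every $i\ge0$ the even $2^i$-periodic solutions take at least $2^i|I|/(2C)-1$ different mean actions in $I$. Thus the number of even solutions with period at most $N$ and mean action in $I$ grows at least linearly in $N$. If $L$ is $C^\infty$, infinitely many powers of $2$ are minimal periods of such solutions.
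\end{corollary}

The interval in Corollary~\ref{cor:1.2} and the rate in Theorem~\ref{th:1.3} cannot be improved; see Remark~\ref{rm:6.2}. The existence results of \cite{Lu,ZZ} quoted above follow at once. Indeed, either $L$ is rigid and has uncountably many $1$-periodic solutions (even ones under (L4), by (\ref{e:5.1}) below), or infinitely many mean actions occur.

The idea behind Theorem~\ref{th:1.1} is to compare \emph{neighbouring} periods instead of a period and its multiples. Across a gap in $\Sigma$, the topology of a sublevel set cannot change when the period increases slightly. On the other hand, a large increase of the period brings any compact family of loops down to mean action near $c_-$. So the sublevel set must carry the whole topology of the loop space, and we show that this is impossible.

\section{An abstract theorem and two lemmas}\label{sec:2}

Consider spaces $X_i\subset X_i'\subset Y_i$ and continuous maps $\iota_i:Y_i\to Y_{i+1}$ and $D_i:Y_{i+1}\to Y_i$, $i\in\N$, with the following properties.
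\begin{description}
\item[(A1)] Each $Y_i$ has a homotopy $r_t$ with $r_0={\rm id}$, $r_t(X_i)\subset X_i$ and $r_1(X_i')\subset X_i$.
\item[(A2)] $\iota_i(X_i)\subset X_{i+1}$ and $D_i(X_{i+1})\subset X_i'$. Moreover $D_i\iota_i$ is homotopic to the identity through maps sending $X_i$ into $X_i'$.
\item[(A3)] Each compact subset of $Y_1$ is sent into $X_i$ by $\iota_{i-1}\cdots\iota_1$ for some $i$.
\end{description}

\begin{theorem}\label{th:2.1}
Under (A1)--(A3) the inclusion $X_1\subset Y_1$ is a weak homotopy equivalence.
\end{theorem}

\noindent{\bf Proof}. Call a map $f:(\bar B^j,S^{j-1})\to(Y_i,X_i)$, $j\ge0$, \emph{compressible} if it is homotopic as a map of pairs to a map into $X_i$. We must show that every such map into $(Y_1,X_1)$ is compressible. By (A3) it becomes so after finitely many of the maps $\iota_i$ are applied. So it suffices to show that $f$ is compressible whenever $\iota_if$ is.

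Apply $D_i$ to a compression of $\iota_if$ and use (A2). This gives a homotopy of maps into $(Y_i,X_i')$ from $f$ to a map into $X_i'$. Composing it with $r_1$ compresses $r_1f$ in $(Y_i,X_i)$. Finally, $r_tf$ joins $f$ to $r_1f$ through maps into $(Y_i,X_i)$. $\Box$\vspace{2mm}

The next lemma is essentially due to Fadell and Husseini \cite{FH}; see also \cite{FTV}. We prove it because the universal cover $\widetilde M$ need not have finite type.

\begin{lemma}\label{lem:2.2}
If the space $\Lambda$ of contractible free loops in $M$ has finite Lusternik--Schnirelmann category, then $M$ is aspherical.
\end{lemma}

\noindent{\bf Proof}. We may use continuous loops. Let $\Omega\subset\Lambda$ consist of the loops based at a point $o$, so that $\Omega\cong\Omega\widetilde M$. Suppose that $h_s$ contracts a set $U\subset\Omega$ to the constant loop $o$ inside $\Lambda$, and put $\alpha_\gamma(s)=h_s(\gamma)(0)$. Conjugating $h_s(\gamma)$ by $\alpha_\gamma|_{[0,s]}$ deforms $\gamma$ inside $\Omega$ to $\alpha_\gamma*\alpha_\gamma^{-1}$, and these loops contract canonically. Hence $\Omega$ is covered by finitely many, say $N$, open sets that are contractible in $\Omega$.

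Let $\F$ be a field. All $N$-fold cup products of classes of positive degree vanish on $\Omega$. Dually, on the connected Hopf algebra $H=H_*(\Omega;\F)$ the iterated reduced coproduct $\Delta_N:\bar H\to\bar H^{\otimes N}$ is zero. Let $P$ be the space of primitive elements. If $x_1,\dots,x_N\in P$ were homogeneous and independent, then
$$
\Delta_N(x_1\cdots x_N)=\sum_\sigma\pm\, x_{\sigma(1)}\otimes\cdots\otimes x_{\sigma(N)}\ne0 .
$$
So $\dim P<N$. Since $\Delta_i$ embeds $\ker\Delta_{i+1}/\ker\Delta_i$ in $P^{\otimes i}$, the space $H$ is finite dimensional.

If $\widetilde M$ is not contractible, choose $\F$ so that its reduced homology is nonzero. Let $d>0$ and $e\ge0$ be the top degrees of $H_*(\widetilde M;\F)$ and $H$. Then $E^2_{d,e}\neq0$ survives in the Serre spectral sequence of the path fibration of $\widetilde M$. This is absurd. $\Box$

\begin{lemma}\label{lem:2.3}
Let $X\subset Y$ be open, and let $(Y',X')$ be a pair with an involution. Suppose that
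$$
(Y,X)\stackrel{j}{\longrightarrow}(Y',X')\stackrel{\pi}{\longrightarrow}(Y\times Y,\ X\times Y\cup Y\times X)
$$
are continuous, that $j$ takes values in the fixed point set, that $\pi$ is equivariant for the exchange of factors, and that $\pi j$ is the diagonal. If $H^*(Y,X;\F_2)\ne0$, then $H^*(Y',X';\F_2)\ne0$.
\end{lemma}

\noindent{\bf Proof}. Let $0\ne\xi\in H^d(Y,X;\F_2)$. Its external Steenrod square $P\xi$ is a class in the Borel $\Z/2$-equivariant cohomology of the third pair. Its restriction to the diagonal is $\sum_iSq^i\xi\times u^{d-i}$, where $u$ generates $H^1(B\Z/2;\F_2)$; see \cite[Ch.~VII]{SE}. This is nonzero because $Sq^0\xi=\xi$. Hence $\pi^*P\xi\ne0$. By the spectral sequence of the Borel construction, the ordinary cohomology of $(Y',X')$ cannot vanish. $\Box$

\section{Variational setup}\label{sec:3}

Assume (L1)--(L3). By Taylor's formula there is $K\ge1$ with
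\begin{equation}\label{e:3.1}
K^{-1}|v|^2-K\le L\le K(1+|v|^2),\qquad|\partial_vL|\le K(1+|v|).
\end{equation}
We also use the path spaces $E_T=W^{1,2}([0,T],M)$, on which the action is denoted by $\cA_T$.

The following facts are standard \cite{Be,AF,AS}. On $W^{1,2}(\R/k\Z,M)$ and on $E_T$, which are complete Hilbert manifolds, the action is $C^1$, is bounded below and satisfies the Palais--Smale condition. Its critical points are the $C^2$ solutions of (\ref{e:EL}) that are, respectively, $k$-periodic or satisfy $\partial_vL=0$ at both ends. In particular the set of critical values is closed, and the deformation lemma holds:
\begin{description}
\item[(D)] If $[\alpha,\alpha']$ contains no critical value, there is a homotopy $r_t$ with $r_0={\rm id}$ that does not increase the action, such that $r_1$ sends the closed sublevel set at $\alpha'$ into the open sublevel set at $\alpha$.
\end{description}

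The next lemma attaches to every point of $M$, continuously, a curve that is almost as cheap as a given loop. It is a form of Bangert's construction \cite{Ba,BK}.

\begin{lemma}\label{lem:3.1}
Let $\beta\in\Lambda_m$ be $C^1$, with mean action $\mu$. There are constants $V,C_1>0$ and curves $S=S(\tau,T,s,x):\R\to M$, defined for $\tau\le T$, $s\in[0,1]$ and $x\in M$, with these properties.
\begin{description}
\item[(i)] $S$ depends continuously on its parameters in $W^{1,2}_{\rm loc}$, and $|\dot S|\le V$.
\item[(ii)] $S(t)=x$ for $t\notin(\tau,T)$, and $S\equiv x$ if $s=0$.
\item[(iii)] For $s=1$ the action of $S$ on $[\tau,T]$ is at most $\mu(T-\tau)+C_1$.
\end{description}
Here $V$ depends only on $M$ and $\beta$, and $C_1$ only on these and on the values of $L$ for $|v|\le V$.
\end{lemma}

\noindent{\bf Proof}. Cover $M$ by the interiors of closed coordinate balls $U_1,\dots,U_r$, and take a partition of unity $w_1,\dots,w_r$ subordinate to these interiors. Since $\beta$ is contractible and $M$ is connected, there are $C^1$ maps
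$$
B_i:[0,1]\times U_i\times\R/m\Z\to M,\qquad B_i(0,x,t)=x,\quad B_i(1,x,t)=\beta(t).
$$
Put $u_i=\tau+(T-\tau)(w_1(x)+\cdots+w_i(x))$ for $0\le i\le r$, and define
$$
S(t)=B_i\bigl(s\min\{1,\,t-u_{i-1},\,u_i-t\},\,x,\,t\bigr)\quad\hbox{if } u_{i-1}<t<u_i,
$$
and $S(t)=x$ for all other $t$. If $u_{i-1}<u_i$ then $x\in U_i$, so this makes sense. Property (ii) and the speed bound are clear. When the parameters converge, the curves converge uniformly and their velocities converge almost everywhere. Dominated convergence gives (i).

For $s=1$ the curve coincides with $\beta$ on at most $r$ intervals, which fill $[\tau,T]$ up to a set of measure at most $2r$. The action of $\beta$ on an interval $J$ differs from $\mu|J|$ by a bounded amount. This gives (iii). $\Box$

\section{Proof of Theorem~\ref{th:1.1}}\label{sec:4}

Passing to the orientation cover changes none of $\Sigma_k$, $c_\pm$, $\bar c$, $\kappa$, because contractible loops lift. So we assume that $M$ is oriented. Adding a constant to $L$ does not change $\kappa$, so we also assume $c_-=0$. Then
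\begin{equation}\label{e:4.1}
\cL_k\ge0\ \hbox{ on }\Lambda_k\ \hbox{ for all }k\in\N .
\end{equation}
Fix $\kappa'>\kappa$ and $a'>a>0$ with $\kappa'a'<b$, and put
$$
X_k=\{\gamma\in\Lambda_k\,|\,\cL_k(\gamma)<ka\},\qquad X_k'=\{\gamma\in\Lambda_k\,|\,\cL_k(\gamma)<kb\}.
$$

\noindent{\bf Step 1} (shortening the period). There are $\delta,K_1>0$ such that $L+K_1\ge0$ and
\begin{equation}\label{e:4.2}
L(s,q,\lambda v)\le\kappa'\bigl(L(t,q,v)+K_1\bigr)\qquad\forall s,t,q,v,\quad\forall\lambda\in[1,1+\delta].
\end{equation}
Indeed, take $\kappa<\kappa''<\kappa'$. For large $|v|$ we have $L(s,q,v)\le\kappa''L(t,q,v)$. For large $|v|$ and small $\delta$, (\ref{e:3.1}) also gives $L(s,q,\lambda v)-L(s,q,v)\le(\kappa'-\kappa'')L(t,q,v)$. Bounded velocities are absorbed by $K_1$.

Let $0<\eta<\min\{\delta^2,1/4\}$, let $k$ be large, and let $l\in\N$ with $l\le\eta k$. Put $w=\lceil\sqrt\eta\,k\rceil$. For $s\in[0,1]$ let $\phi_s:[0,k]\to[0,k+sl]$ be the homeomorphism that is the identity on $[0,k-w]$ and is affine on $[k-w,k]$. Its slope there is $\lambda=1+sl/w\le1+\delta$.

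\begin{claim}\label{cl:4.1}
Let $\eta$ be small enough and $k$ large enough. If $\gamma\in\Lambda_{k+l}$ and $\cL_{k+l}(\gamma)\le a'k$, then for each $s\in[0,1]$ the action of $\gamma\circ\phi_s$ on $[0,k]$ is less than $bk$.
\end{claim}

To prove this, let $A_1$ and $A_2$ be the actions of $\gamma$ on $[0,k-w]$ and $[k-w,k+l]$. By (\ref{e:4.2}), the action of $\gamma\circ\phi_s$ on $[k-w,k]$ is
$$
\frac1\lambda\int_{k-w}^{k+sl}L\bigl(\phi_s^{-1}(t),\gamma(t),\lambda\dot\gamma(t)\bigr)\,dt\le\kappa'\bigl(A_2+K_1(w+l)\bigr).
$$
So its total action is at most
\begin{equation}\label{e:4.3}
\kappa'a'k-(\kappa'-1)A_1+\kappa'K_1(w+l).
\end{equation}
Let $\ell$ be the length of $\gamma|_{[k-w,k+l]}$. Follow $\gamma|_{[0,k-w]}$ by this arc, traversed at constant speed in time $\lfloor\ell\rfloor+1$. The result is a contractible loop of integer period, and its speed on the new part is at most $1$. Hence (\ref{e:4.1}) and (\ref{e:3.1}) give $A_1\ge-2K(\ell+1)$.

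By (\ref{e:3.1}) we have $\int_0^{k+l}|\dot\gamma|^2\le K(a'+2K)k$. Also $w+l\le3\sqrt\eta\,k$ for large $k$. The Cauchy--Schwarz inequality therefore gives $\ell=O(\eta^{1/4}k)$. Thus (\ref{e:4.3}) is at most $\kappa'a'k+O(\eta^{1/4}k+1)$, with a constant independent of $\eta,k,l,s,\gamma$. Since $\kappa'a'<b$, Claim~\ref{cl:4.1} follows.\vspace{2mm}

\noindent{\bf Step 2} (lengthening the period). Since $c_-=0$, there is a $C^1$ loop $\beta\in\Lambda_m$, for some $m$, with mean action $\mu<a/2$. Apply Lemma~\ref{lem:3.1} to it, and choose $l_0\in\N$ such that $\mu l+C_1\le al/2$ for $l\ge l_0$. Let $l_0\le l\le\eta k$. Define
$$
\iota^s:\Lambda_k\to\Lambda_{k+l},\qquad D:\Lambda_{k+l}\to\Lambda_k
$$
as follows. The loop $\iota^s\gamma$ equals $\gamma$ on $[0,k]$ and $S(k,k+l,s,\gamma(0))$ on $[k,k+l]$, and $D\gamma=\gamma\circ\phi_1$. Write $\iota=\iota^1$. With $C_2=K(1+V^2)$ we have
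\begin{equation}\label{e:4.4}
\cL_{k+l}(\iota\gamma)\le\cL_k(\gamma)+al/2,\qquad\cL_{k+l}(\iota^s\gamma)\le\cL_k(\gamma)+C_2l .
\end{equation}
Now fix $\eta$ so small that Claim~\ref{cl:4.1} holds and $a+\eta\max\{a,C_2\}\le a'$. For large $k$, (\ref{e:4.4}) and Claim~\ref{cl:4.1} give $\iota(X_k)\subset X_{k+l}$ and $D(X_{k+l})\subset X_k'$.

The maps $D\iota^s$ join $D\iota$ to $D\iota^0$. The maps $\gamma\mapsto(\iota^0\gamma)\circ\phi_s$ join $D\iota^0$ to the identity; they produce closed curves because $\iota^0\gamma$ is constant on $[k,k+l]$. Both homotopies are continuous in $W^{1,2}$. By (\ref{e:4.4}) and Claim~\ref{cl:4.1}, both send $X_k$ into $X_k'$.

\begin{claim}\label{cl:4.2}
Let $k_1<k_2<\cdots$ be integers outside ${\cal P}$, with $k_1$ large enough and $l_0\le k_{i+1}-k_i\le\eta k_i$. Then $X_{k_1}\subset\Lambda_{k_1}$ is a homotopy equivalence.
\end{claim}

Indeed, apply Theorem~\ref{th:2.1} to $X_{k_i}\subset X_{k_i}'\subset\Lambda_{k_i}$. Condition (A1) follows from (D), and (A2) was just proved. If $\cL_{k_1}\le A$ on a compact set, then by (\ref{e:4.4}) the action on its image in $\Lambda_{k_i}$ is at most $A+a(k_i-k_1)/2$. This is less than $ak_i$ for large $i$, which is (A3). Finally, a weak equivalence between Hilbert manifolds is a homotopy equivalence.\vspace{2mm}

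\noindent{\bf Step 3} (the sublevel set is not the whole space).

\begin{claim}\label{cl:4.3}
For an odd prime $p$, the inclusion $X_p\subset\Lambda_p$ is not a homotopy equivalence.
\end{claim}

Suppose that it is. By (\ref{e:3.1}) the loops in $X_p$ have bounded $L^2$-norm of the velocity, so they are uniformly $\frac12$-H\"older continuous. Let $\rho>0$ be smaller than the injectivity radius of $M$.

\textsf{Case 1: $M$ is not aspherical.} By the Arzel\`a--Ascoli theorem, $X_p$ is covered by finitely many uniform balls of radius $\rho$ with centres in $X_p$. Each of them is contractible in $\Lambda_p$, by geodesic interpolation. Pulling this cover back by a homotopy inverse of the inclusion shows that $\Lambda_p$ has finite category. This contradicts Lemma~\ref{lem:2.2}.

\textsf{Case 2: $M$ is aspherical.} Then $\pi_1(M)$ is torsion free and $a<c_+$. Choose $q_0\in M$ such that
\begin{equation}\label{e:4.5}
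\cL_1(\gamma)>a\quad\hbox{for all }\gamma\in\Lambda_1\hbox{ with }\gamma(0)=q_0 .
\end{equation}
The group $G=\Z/p$ acts on $\Lambda_p$ by integer time shifts and preserves $X_p$. Let $H_G^*$ denote Borel cohomology with coefficients in $\F_p$. By our supposition the restriction $H_G^*(\Lambda_p)\to H_G^*(X_p)$ is an isomorphism. We construct a nonzero class in its kernel.

Let $W$ be the quotient of the regular representation $\R^p$ by the constants. It is a sum of planes on which $G$ acts by nontrivial rotations. Its Euler class $e\in H^{p-1}(BG;\F_p)$ is therefore a product of nonzero classes of degree $2$, and all powers of $e$ are nonzero.

The map ${\rm ev}(\gamma)=(\gamma(0),\dots,\gamma(p-1))\in M^p$ is equivariant. Let $\zeta\in H_G^{np}(M^p)$ be the image of the equivariant Thom class of the fixed point $(q_0,\dots,q_0)$. The tangent representation there is $\R^n\oplus W^n$, with $\R^n$ tangent to the diagonal. So $\zeta$ restricts on the diagonal to $\pm\,\omega\times e^n$, where $\omega$ generates $H^n(M;\F_p)$. Moreover ${\rm ev}^*\zeta$ vanishes on the open invariant set
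$$
O_1=\{\gamma\,|\,{\rm ev}(\gamma)\ne(q_0,\dots,q_0)\}.
$$

Embed $M$ in some $\R^d$. Choose $Q\in\N$ so large that ${\rm dist}(\gamma(t),\gamma(t'))<\rho/2$ whenever $\gamma\in X_p$ and $|t-t'|\le1/Q$. For each $0\le i<Q$, the values $(\gamma(j+i/Q))_{j\in\Z/p}$ form an element of $(\R^p)^d$. Projecting these to $W^d$ gives an equivariant map $\Phi:\Lambda_p\to W^{dQ}$. The Euler class $e^{dQ}$ vanishes on the open invariant set $O_2=\{\Phi\ne0\}$.

We claim that $X_p\subset O_1\cup O_2$. Let $\gamma\in X_p$ lie in neither set. Then the curves $\gamma_j(t)=\gamma(j+t)$, $t\in[0,1]$, are loops at $q_0$, and they agree at all times $i/Q$. So they are uniformly $\rho$-close and represent the same element $g\in\pi_1(M,q_0)$. As $\gamma$ is contractible, $g^p=1$, and hence $g=1$. Now (\ref{e:4.5}) gives $\cL_p(\gamma)=\sum_j\cL_1(\gamma_j)>pa$, which is false.

It follows that the product $({\rm ev}^*\zeta)\,e^{dQ}$ vanishes on $X_p$. But on the constant loops it restricts to $\pm\,\omega\times e^{n+dQ}\ne0$. This contradiction proves Claim~\ref{cl:4.3}.\vspace{2mm}

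\noindent{\bf Step 4}. Suppose that both alternatives of Theorem~\ref{th:1.1} fail. Then there are arbitrarily large primes outside ${\cal P}$, and for every large $N\in\N$ the interval $[N,(1+\eta/2)N]$ contains an integer outside ${\cal P}$. Let $k_1$ be a large prime outside ${\cal P}$. Given $k_i$, choose $k_{i+1}\notin{\cal P}$ in this interval for $N=k_i+l_0$. Then $l_0\le k_{i+1}-k_i\le\eta k_i$, so Claims~\ref{cl:4.2} and~\ref{cl:4.3} contradict each other. Theorem~\ref{th:1.1} is proved. $\Box$

\section{Proof of Theorem~\ref{th:1.3}}\label{sec:5}

In Steps 1--3 we assume (L1)--(L4). Throughout, $T\in\frac12\N$, and $E_T^\sigma=\{\cA_T<\sigma\}\subset E_T$.\vspace{2mm}

\noindent{\bf Step 1} (reduction to paths). By (L1) and (L4), the action is invariant under the time reflections $t\mapsto j-t$, $j\in\Z$. Each $\gamma\in E_T$ extends to an even $2T$-periodic loop, which is contractible and has action $2\cA_T(\gamma)$. At times in $\frac12\Z$ the function $L$ is even and strictly convex in $v$, so $\partial_vL=0$ means $v=0$. Hence the critical points of $\cA_T$ extend to even $2T$-periodic solutions of (\ref{e:EL}).

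Let $h(q)$ be the minimum of $\cA_{1/2}$ over the paths starting at $q$. Translations and reflections show that every curve on an interval $[j/2,(j+1)/2]$ has action at least $\min h$. They also show that both halves of a $1$-periodic loop based at $q$ have action at least $h(q)$. Even extensions of minimizers attain these bounds. Therefore
\begin{equation}\label{e:5.1}
c_-=2\min h,\qquad c_+=2\sup h .
\end{equation}
Normalize $L$ so that $c_-=0$. Then there is a $1$-periodic even solution $\beta$ with action $0$, and
\begin{equation}\label{e:5.2}
\hbox{every curve on $[j/2,(j+1)/2]$, $j\in\Z$, has action}\ \ge0 .
\end{equation}

\noindent{\bf Step 2} (wide gaps force vanishing). Apply Lemma~\ref{lem:3.1} to $\beta$, with $\mu=0$. Let $K>0$ satisfy $L\ge-K$, and put $C_3=C_1+K$.

\begin{claim}\label{cl:5.1}
If $\sigma>0$ and $\cA_T$ has no critical value in $[\sigma,\sigma+C_3]$, then $H^*(E_T,E_T^\sigma;\F_2)=0$.
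\end{claim}

For $\tau\in[0,T]$ let $F_\tau\gamma$ be the path equal to $\gamma$ on $[0,\tau]$ and to $S(\tau,T,1,\gamma(\tau))$ on $[\tau,T]$. It depends continuously on $(\tau,\gamma)$, and $F_T={\rm id}$. By (\ref{e:5.2}), the discarded arc $\gamma|_{[\tau,T]}$ has action at least $-K$. Hence
$$
\cA_T(F_\tau\gamma)\le\cA_T(\gamma)+C_3,\qquad\cA_T(F_0\gamma)\le C_1<\sigma+C_3 .
$$
Let $r_t$ be given by (D) for $[\sigma,\sigma+C_3]$. The maps $r_t$, followed by the maps $r_1F_\tau$, deform the identity of the pair $(E_T,E_T^\sigma)$ to a map with image in $E_T^\sigma$. This proves Claim~\ref{cl:5.1}.\vspace{2mm}

\noindent{\bf Step 3} (nonvanishing and doubling). Let $k=2^im$ and $0<s<2^ic_+$. Put $\sigma_0=s/2^{i+1}$, so that $0<\sigma_0<c_+/2$. By (\ref{e:5.1}) there is $q_0$ with $h(q_0)>\sigma_0$. By (\ref{e:5.2}), no path in $E_{m/2}^{\sigma_0}$ starts at $q_0$. So evaluation at $0$ is a map of pairs
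$$
(E_{m/2},E_{m/2}^{\sigma_0})\to(M,M\setminus\{q_0\}).
$$
The pull-back of the generator of $H^n(M,M\setminus\{q_0\};\F_2)$ is nonzero on the constant paths. Thus $H^n(E_{m/2},E_{m/2}^{\sigma_0};\F_2)\ne0$.

Next we show that
\begin{equation}\label{e:5.3}
H^*(E_T,E_T^\sigma;\F_2)\ne0\ \Longrightarrow\ H^*(E_{2T},E_{2T}^{2\sigma};\F_2)\ne0 .
\end{equation}
Since $2T\in\Z$, the involution $\bar\gamma(t)=\gamma(2T-t)$ of $E_{2T}$ preserves $\cA_{2T}$. The map $\pi(\gamma)=(\gamma|_{[0,T]},\bar\gamma|_{[0,T]})$ is equivariant, and the actions of its two components add up to $\cA_{2T}(\gamma)$. So if $\gamma\in E_{2T}^{2\sigma}$, one component lies in $E_T^\sigma$. Let $j:E_T\to E_{2T}$ be the extension by reflection at $T$. It doubles the action, its image is fixed by the involution, and $\pi j$ is the diagonal. Lemma~\ref{lem:2.3} now gives (\ref{e:5.3}).

Using (\ref{e:5.3}) $i$ times we get $H^*(E_{k/2},E_{k/2}^{s/2};\F_2)\ne0$. By Claim~\ref{cl:5.1}, $\cA_{k/2}$ has a critical value in $[s/2,s/2+C_3]$. This proves the theorem under (L2)--(L3), with $C=2C_3$.\vspace{2mm}

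\noindent{\bf Step 4} (Tonelli Lagrangians). Assume (L1), (L4) and (T). We use the convex quadratic modifications of \cite{AF}. For each $R>0$ there is a $C^2$ Lagrangian $L^R$ that satisfies (L1)--(L3), equals $L$ for $|v|\le R$, and satisfies $L^R\ge|v|-K$ with $K$ independent of $R$. Averaging it with $L^R(-t,q,-v)$, we may assume (L4) as well.

We also use the a priori bound of \cite{AF}. A solution of $L^R$ on $[0,T]$ with action at most $A$ has speed at most $A/T+K$ at some time. By completeness, the solutions of $L$ with this last property have speed at most some $R(A,T)$ on $[0,T]$. If $R>R(A,T)$, uniqueness shows that the given curve is one of them.

The minimizers defining $h(q)$ for $L^R$ have action at most that of a constant path. So for large $R$ their speed is bounded independently of $q$ and $R$. Hence $h$ is the same function for all large $R$, and it equals the corresponding infimum for $L$ over piecewise $C^1$ paths. Consequently $c_\pm(L^R)=c_\pm(L)$ for large $R$, and one loop $\beta$ serves for all these $R$. By the last sentence of Lemma~\ref{lem:3.1}, the constant $C=2C_3$ does not depend on $R$ once $R$ is large.

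Given $k$ and $s$, apply Steps 1--3 to $L^R$ with $R$ large. The resulting solution has action bounded independently of $R$. By the a priori bound it is a solution of $L$ with the same action. Theorem~\ref{th:1.3} is proved. $\Box$

\section{The corollaries and an example}\label{sec:6}

We first recall a standard fact.

\begin{lemma}\label{lem:6.1}
Let $L$ be $C^\infty$ and satisfy (L1) and either (L2)--(L3) or (T). For each $k$, the actions of all $k$-periodic solutions form a closed set of measure zero.
\end{lemma}

\noindent{\bf Proof}. Closedness follows from the Palais--Smale condition or from the a priori bound. Use canonical coordinates near the initial point of a $k$-periodic solution. The time-$k$ map $(q,p)\mapsto(Q,P)$ and the action $A(q,p)$ over $[0,k]$ are smooth there, and $dA=P\,dQ-p\,dq$. The function $f=A-P\cdot(Q-q)$ satisfies $df=(P-p)\,dq-(Q-q)\,dP$. So each fixed point is a critical point of $f$ with value $A$. Countably many charts suffice, and Sard's theorem applies. $\Box$\vspace{2mm}

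\noindent{\bf Proof of Corollary~\ref{cor:1.2}}. When $\kappa=1$, Theorem~\ref{th:1.1} applies to every $[a,b]\subset(c_-,\bar c)$ with $a<b$. This gives (i). For (ii), use Lemma~\ref{lem:6.1} to choose $[a,b]\subset I$ containing the action of no $1$-periodic solution. For each prime $p\in{\cal P}$ the corresponding solution then has minimal period $p$. By the prime number theorem, both alternatives of Theorem~\ref{th:1.1} give a set of primes of positive upper density. $\Box$\vspace{2mm}

\noindent{\bf Proof of Corollary~\ref{cor:1.4}}. The interval $2^iI$ contains at least $2^i|I|/(2C)-1$ disjoint closed intervals of length $C$. Apply Theorem~\ref{th:1.3} with $m=1$ to each of them. For the growth in $N$, take $2^i\le N<2^{i+1}$. If all solutions so obtained were $2^j$-periodic for one fixed $j$, the mean actions of $2^j$-periodic solutions would be dense in $I$. For smooth $L$ this contradicts Lemma~\ref{lem:6.1}. $\Box$

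\begin{remark}\label{rm:6.2}
{\rm (Sharpness.) On $M=(\R/2\pi\Z)^n$ let
$$
L=\sum_{j=1}^n\bigl(\tfrac12v_j^2-1+\cos q_j\bigr).
$$
Then $c_-=-2n$. Constant loops show that $c_+\le0$. The Poincar\'e inequality for contractible loops based at $0$, together with $1-\cos x\le x^2/2$, shows that $c_+\ge0$.

Each coordinate of a contractible periodic solution is an equilibrium or a libration. So it lifts to a periodic function $x(t)\in[-\pi,\pi]$ with $\ddot x=-\sin x$. Over a period,
$$
\int\dot x^2=\int x\sin x\le2\int(1-\cos x),
$$
so the action is nonpositive. With Corollary~\ref{cor:1.2}, the closure of $\Sigma$ is exactly $[c_-,c_+]$.

Now let $n=1$. The period of a libration increases strictly with its amplitude and exceeds $2\pi$. A nonconstant even $k$-periodic solution has least real period $k/j$ for an integer $1\le j<k/(2\pi)$, and each $j$ gives two such solutions. So there are at most $2+k/\pi$ even $k$-periodic solutions. Hence $C$ in Theorem~\ref{th:1.3} cannot be replaced by $o(1)$, and the count in Corollary~\ref{cor:1.4} for period $2^i$ has the right order.}
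\end{remark}

\begin{remark}\label{rm:6.3}
{\rm (Autonomous systems.) Let $L\in C^2(TM,\R)$ satisfy (L2)--(L3), and let $\tau>0$. Then there are infinitely many contractible solutions with periods in $\tau\N$, no two of which differ by a time shift. This is Corollary 1.7 of \cite{Lu}, where $L$ is $C^4$ and $n>1$; the case $n=1$ is left open there.

To see it, rescale time so that $\tau=1$. If $L$ is not rigid, Corollary~\ref{cor:1.2}(i) gives infinitely many mean actions. If $L$ is rigid, the minimizers of $\cL_1$ cover $M$, which suffices for $n\ge2$.

For $n=1$, lift a minimizer $\gamma$ to $\R$ and let $\gamma_s$ be a time shift of it. The actions of $\max\{\gamma,\gamma_s\}$ and $\min\{\gamma,\gamma_s\}$ add up to twice the minimum. So both are minimizers, and hence $C^1$. Since $\gamma-\gamma_s$ has mean zero, the two curves meet. They are tangent there, so they coincide. Thus all minimizers are constant, and every point of $M$ is an equilibrium.}
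\end{remark}

\section{Postscripts}\label{sec:7}

The Lagrangian Conley conjecture was first proved for mechanical systems on tori by Long \cite{Lo}. His method, followed in \cite{Lu,LuC,Ma,ZZ}, studies the local homology of isolated solutions under iteration. Hein \cite{He} treated Hamiltonians that are quadratic at infinity, assuming finitely many fixed points. Under that assumption her argument reaches all large prime periods. Theorem~\ref{th:1.1} may give fewer primes, but it needs no such assumption and it prescribes the mean action.

In dimension two more is known. For periodic points of unbounded period on surfaces see Franks and Handel \cite{FrH}. For the density of periodic mean actions of area-preserving maps see \cite{ACPS,Disk}. We know of no earlier density theorem of this kind for time-periodic Lagrangian systems in higher dimensions, and of no linear lower bound for their even solutions.

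Several ingredients are borrowed. The sources of Lemmas~\ref{lem:2.2} and~\ref{lem:3.1} were given above. Lemma~\ref{lem:2.3} and Case 2 of Claim~\ref{cl:4.3} are Smith-type arguments with Steenrod powers, which are familiar in Hamiltonian dynamics \cite{Se,BSWX}. Playing such an argument against a uniform bound like Claim~\ref{cl:5.1} is the strategy of Shelukhin \cite{Sh}. Floer-theoretic doubling inequalities for brake chords appear in \cite{Br1,Br2}.

Two natural statements are not proved here. The first is Corollary~\ref{cor:1.2} for nonreversible Lagrangians with $\kappa>1$. The factor $\kappa$ enters only in Claim~\ref{cl:4.1}, where most of the action of a loop may lie in the time window that is compressed. The second is that the first alternative of Theorem~\ref{th:1.1} always holds, so that every large prime occurs in every action window. We also do not treat the noncontractible classes considered in \cite[Theorem 1.1]{Lu}.

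\end{document}
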